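\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\ext}{\mathrm{ex}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Maximizing five-cycles in $K_r$-free graphs\\ by symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Pentagon Problem of Erd\H{o}s asks how many five-cycles a triangle-free graph of order $n$ can have.
Lidick\'y and Murphy solved the corresponding problem for $K_{k+1}$-free graphs with $k\geq 3$: for large $n$, the only extremal graph is the Tur\'an graph.
Their proof combines flag algebras, the induced removal lemma and a stability analysis.
We give a short elementary proof based on Zykov symmetrization.
It treats all $k\geq 3$ at once and works for every $n\geq 180$, regardless of $k$.
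\end{abstract}

\section{Introduction}

We consider finite simple graphs.
Write $\nu(H,G)$ for the number of subgraphs of $G$, induced or not, that are isomorphic to $H$.
A graph $G$ is \emph{$F$-free} if $\nu(F,G)=0$, and $\ext(n,H,F)$ is the largest value of $\nu(H,G)$ over $F$-free graphs $G$ of order $n$.
The \emph{Tur\'an graph} $T_k(n)$ is the complete $k$-partite graph of order $n$ whose part sizes differ by at most one, with empty parts allowed.

Tur\'an~\cite{Turan} proved that $T_k(n)$ has more edges than any other $K_{k+1}$-free graph of order $n$, and Zykov extended this from edges to cliques.

\begin{thm}[Zykov~\cite{Zykov}]
If $2\leq t\leq k\leq n$, then $T_k(n)$ is the only $K_{k+1}$-free graph of order $n$ with $\ext(n,K_t,K_{k+1})$ copies of $K_t$.
\end{thm}

Gy\H{o}ri, Pach and Simonovits~\cite{GPS} observed that Zykov's method applies whenever the counted graph is complete multipartite.
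The function $\ext(n,H,F)$ was studied in general by Alon and Shikhelman~\cite{AS}; see Gerbner and Palmer~\cite{survey} for a survey.
Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek~\cite{MNNRW} showed that $T_k(n)$ attains $\ext(n,H,K_{k+1})$ for large $n$ whenever $k\geq 300|V(H)|^9$.
This condition was recently weakened in~\cite{WKZ,Yang,ZKW}.
In particular, Wang, Kang and Zhao~\cite{WKZ} proved that $k\geq 168|E(H)|$ suffices, which for $H=C_5$ means $k\geq 840$.

Small values of $k$ are more delicate.
The case $H=C_5$, $k=2$ is the Pentagon Problem of Erd\H{o}s, where the optimum is a blow-up of $C_5$.
It was settled by Grzesik~\cite{Grzesik} and by Hatami, Hladk\'y, Kr\'al', Norin and Razborov~\cite{HHKNR} with Razborov's flag algebras~\cite{Razborov}.
Answering a question of Palmer, Lidick\'y and Murphy~\cite{LM} solved the problem for every $k\geq 3$.
Following their notation, put
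\[
\OPT_k(C_5)=\lim_{n\to\infty}\ext(n,C_5,K_{k+1})\binom{n}{5}^{-1}.
\]
We will give a new proof of their result~\cite[Theorem~1.4]{LM}.
The original statement has ``$n$ sufficiently large'' in place of the explicit bound in~(ii).

\begin{thm}\label{main}
For every integer $k\geq 3$, the following hold.
\begin{enumerate}
\item[(i)] $\OPT_k(C_5)=\frac{1}{k^4}(12k^4-60k^3+120k^2-120k+48)$.
\item[(ii)] If $n\geq 180$, then $T_k(n)$ is the only $K_{k+1}$-free graph of order $n$ with $\ext(n,C_5,K_{k+1})$ five-cycles.
\end{enumerate}
\end{thm}

In~\cite{LM}, part~(i) comes from two flag algebra certificates, one for $k=3$ and one for $k\geq 4$.
Part~(ii) is then deduced using the induced removal lemma and an analysis of exceptional vertices, with some inequalities checked by computer.
To our knowledge, this has been the only proof covering all $k\geq 3$.
Our proof is a direct counting argument and does not rely on any of the results quoted above.

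After describing the method, we will show in Section~\ref{sec:structure} that every extremal graph is complete multipartite.
We prove Theorem~\ref{main}(ii) in Section~\ref{sec:exact} and read off Theorem~\ref{main}(i) in Section~\ref{sec:density}.

\subsection{The Symmetrization Method}

A \emph{twin} of a vertex $u$ is another vertex with the same neighborhood $N(u)$.
Twins are not adjacent, so a clique contains at most one of them.
Hence deleting a vertex and adding a twin of a remaining vertex keeps a graph $K_{k+1}$-free.
This is Zykov's symmetrization~\cite{Zykov}.

Given non-adjacent vertices $u$ and $v$, one can replace $v$ by a twin of $u$, or $u$ by a twin of $v$.
When counting five-cycles, both operations may lower the count, as the graph $C_5$ itself shows.
The new observation in this paper is that one of them must raise the count if $N(u)\neq N(v)$ and both neighborhoods have edge density a little above $\frac14$.
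A crude estimate shows that all neighborhoods in an extremal graph are this dense.

Two supporting steps are not new.
Adding a twin to show that every vertex of an extremal graph lies in many copies is a standard device, used for example in~\cite[Claim~4.4]{LM} and~\cite{WKZ}.
That balanced parts are best among complete $k$-partite graphs appears in~\cite[Section~3]{LM}; see also Morrison, Roberts and Scott~\cite{MRS} for cycles of arbitrary length.
We include short proofs of both steps.

From now on we abbreviate $\nu(C_5,G)$ to $\nu(G)$.
For vertex sets $S$ and $T$, let $e(S,T)$ be the number of ordered pairs $(s,t)\in S\times T$ such that $st$ is an edge.
Thus $e$ is symmetric, it is additive over disjoint unions in each argument, and $e(S,S)$ is twice the number of edges inside $S$.
We write $S-z$ for $S\setminus\{z\}$ and $(n)_5$ for $n(n-1)(n-2)(n-3)(n-4)$.

\section{Structure of Extremal Graphs}\label{sec:structure}

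In this section and the next, $k\geq 3$, $n\geq 180$, and $G$ is a $K_{k+1}$-free graph of order $n$ with $\nu(G)=\ext(n,C_5,K_{k+1})$.
We first show that the neighborhoods in $G$ are dense.

\begin{lemma}\label{dense}
If $u\in V(G)$ and $U=N(u)$, then $e(U,U)>\frac14|U|^2+2|U|$.
\end{lemma}

\begin{proof}
Color the vertices of $K_n$ independently and uniformly with three colors, and delete the monochromatic edges.
The resulting graph is $K_{k+1}$-free because $k\geq 3$.
Since $C_5$ has $30$ proper $3$-colorings, each of the $(n)_5/10$ five-cycles of $K_n$ survives with probability $30/3^5$.
Hence $\nu(G)\geq (n)_5/81$.

Let $q$ be the number of five-cycles of $G$ through $u$.
The graph $G-u$ has $\nu(G)-q$ five-cycles, so one of its vertices lies in at least $5(\nu(G)-q)/(n-1)$ of them.
Adding a twin of this vertex to $G-u$ creates at least that many new five-cycles.
As $G$ is extremal, $q\geq 5(\nu(G)-q)/(n-1)$, which rearranges to $q\geq 5\nu(G)/(n+4)$.
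Moreover,
\[
\frac{(n)_5}{(n+4)(n+1)^4}
=\left(1-\frac{4}{n+4}\right)\prod_{i=2}^{5}\left(1-\frac{i}{n+1}\right)
>1-\frac{18}{n}\geq\frac{9}{10}.
\]
Therefore
\[
q>\frac{5}{81}\cdot\frac{9}{10}(n+1)^4=\frac{(n+1)^4}{18}.
\]

Now let $p$ be the number of two-edge paths that start at $u$.
A five-cycle $uxyy'x'$ is determined by the unordered pair of paths $uxy$ and $ux'y'$.
Thus $q\leq p^2/2$, and so $p>(n+1)^2/3$.
Put $d=|U|$.
Of the $p$ paths, exactly $e(U,U)$ end in $U$, and at most $d(n-1-d)$ end outside $U$.
It follows that
\[
e(U,U)>\frac{(n+1)^2}{3}-d(n-1-d)
=\frac{d^2}{4}+2d+\frac13\left(n+1-\frac{3d}{2}\right)^2,
\]
which proves the lemma.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{twins}
Any two non-adjacent vertices of $G$ are twins.
\end{lemma}

\begin{proof}
Suppose that $u$ and $v$ are non-adjacent and that $U=N(u)$ and $W=N(v)$ are different.
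For $S,T\in\{U,W\}$, let $G_{S,T}$ be obtained from $G-u-v$ by adding back $u$ with neighborhood $S$ and $v$ with neighborhood $T$.
Then $G_{U,W}=G$, while $G_{U,U}$ and $G_{W,W}$ are the two symmetrizations of $G$ and are $K_{k+1}$-free.
Since $G$ is extremal,
\[
\Delta:=\nu(G_{U,U})+\nu(G_{W,W})-2\nu(G_{U,W})\leq 0.
\]

The five-cycles that avoid both $u$ and $v$ cancel in $\Delta$.
So do those that contain exactly one of $u$ and $v$, because each of $U$ and $W$ occurs as a neighborhood twice with each sign.
A five-cycle of $G_{S,T}$ through both $u$ and $v$ consists of a path $uzv$ and a path $ustv$ that avoids $z$.
The number of these cycles is
\[
\sum_{z\in S\cap T}e(S-z,T-z).
\]
Put $Z=U\cap W$, $X=U\setminus W$ and $Y=W\setminus U$.
For $z\in Z$, expanding $U-z=(Z-z)\cup X$ and $W-z=(Z-z)\cup Y$ gives
\begin{align*}
&e(U-z,U-z)+e(W-z,W-z)-2e(U-z,W-z)\\
&\qquad =e(X,X)+e(Y,Y)-2e(X,Y)\geq -2|X||Y|.
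\end{align*}
Consequently,
\begin{equation}\label{gain}
\Delta\geq\sum_{z\in X}e(U-z,U-z)+\sum_{z\in Y}e(W-z,W-z)-2|Z||X||Y|.
\end{equation}
By Lemma~\ref{dense}, every term of the first sum satisfies
\[
e(U-z,U-z)\geq e(U,U)-2|U|>\frac{(|Z|+|X|)^2}{4}\geq |Z||X|.
\]
In the same way, every term of the second sum exceeds $|Z||Y|$.
At least one of the two sums is nonempty, since $U\neq W$.
Hence~\eqref{gain} yields
\[
\Delta>|Z|\left(|X|^2+|Y|^2-2|X||Y|\right)\geq 0,
\]
a contradiction.
\end{proof}

\section{Exact Result}\label{sec:exact}

In this section we will identify $G$ as the Tur\'an graph.
By Lemma~\ref{twins}, being equal or non-adjacent is an equivalence relation on $V(G)$, so $G$ is complete multipartite.
As $G$ is $K_{k+1}$-free, it has at most $k$ parts, and we add empty parts until there are exactly $k$.
It remains to compare their sizes.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
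Suppose that two parts $A$ and $B$ have sizes $a$ and $b$ with $a\geq b+2$, and let $R=V(G)\setminus(A\cup B)$.
We will show that moving a vertex from $A$ to $B$ gives a complete $k$-partite graph with more five-cycles.

Call a five-cycle \emph{crossing} if it uses an edge between $A$ and $B$.
The remaining five-cycles are those of the graph in which $A\cup B$ is merged into a single part, so the move does not affect them.
A crossing cycle has one or two vertices in each of the independent sets $A$ and $B$.
For $i,j\in\{1,2\}$, join $K_{i,j}$ completely to $G[R]$, and let $c_{ij}$ count the five-cycles that use all vertices and at least one edge of this $K_{i,j}$.
These numbers depend only on $G[R]$, and $c_{12}=c_{21}$.
Since $\binom a2 b+a\binom b2=ab(a+b-2)/2$, the number of crossing cycles is
\begin{equation}\label{crossing}
c_{11}\,ab+c_{21}\,\frac{ab(a+b-2)}{2}+c_{22}\,\frac{ab(a-1)(b-1)}{4}.
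\end{equation}
The move preserves $a+b$ and increases both $ab$ and $(a-1)(b-1)$ by $a-b-1\geq 1$.
Hence no term of~\eqref{crossing} decreases; when $b=0$, the last term is zero both before and after the move.

To see that some term increases, apply Lemma~\ref{dense} to a vertex of $A$.
It shows that $G[B\cup R]$ has more edges than vertices, and so contains a cycle.
If $B$ is empty, then $G[R]$ contains a path on three vertices, so $c_{11}>0$ and the first term increases.
Otherwise $a+b>2$.
The cycle has at least two vertices $r,r'$ in $R$, because $B$ is independent.
For distinct $x,x'\in A$ and $y\in B$, the five-cycle $xyrx'r'$ shows that $c_{21}>0$, so the second term increases.

This contradicts the choice of $G$.
Therefore the part sizes differ by at most one, and $G$ is isomorphic to $T_k(n)$.
\end{proof}

\section{Proof of Theorem~\ref{main}(i)}\label{sec:density}

By part~(ii), we only have to count the five-cycles of $T_k(n)$ for fixed $k$ and large $n$.
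The cycle $C_5$ has $(k-1)^5-(k-1)$ proper $k$-colorings.
Each of them gives $(n/k)^5+O(n^4)$ embeddings of $C_5$ into $T_k(n)$, and each five-cycle is the image of $10$ embeddings.
Thus
\[
\ext(n,C_5,K_{k+1})=\frac{(k-1)^5-(k-1)}{10k^5}\,n^5+O(n^4).
\]
Dividing by $\binom n5$ and letting $n\to\infty$, we obtain
\[
\OPT_k(C_5)=\frac{12\left((k-1)^5-(k-1)\right)}{k^5}
=\frac{12k^4-60k^3+120k^2-120k+48}{k^4}.
\]
This proves part~(i).\qed

\section{Conclusion}

The assumption $k\geq 3$ was used only at the start of Lemma~\ref{dense}, to compare $G$ with a tripartite graph.
Up to lower-order terms, that lemma rests on the inequality $\frac{10}{81}>\frac19$.
Its left side is the probability that a random $3$-coloring of $C_5$ is proper, and its right side is the square of the maximum of $x^2/4+x(1-x)$.
For $k=2$ every neighborhood is independent, so the argument does not apply to the original Pentagon Problem.
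It also concerns only graphs that attain the maximum, so it does not reprove the stability lemma that served as a tool in~\cite{LM}.

We have not tried to optimize the constant $180$, and we expect that no threshold is needed.

\begin{conj}
Theorem~\ref{main}(ii) holds for all $k\geq 3$ and all $n\geq 5$.
\end{conj}

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and C.~Shikhelman.
Many $T$ copies in $H$-free graphs.
\emph{J. Combin. Theory Ser. B}, 121:146--172, 2016.

\bibitem{survey}
D.~Gerbner and C.~Palmer.
Survey of generalized Tur\'an problems---counting subgraphs.
arXiv:2506.03418, 2025.

\bibitem{Grzesik}
A.~Grzesik.
On the maximum number of five-cycles in a triangle-free graph.
\emph{J. Combin. Theory Ser. B}, 102:1061--1066, 2012.

\bibitem{GPS}
E.~Gy\H{o}ri, J.~Pach, and M.~Simonovits.
On the maximal number of certain subgraphs in $K_r$-free graphs.
\emph{Graphs Combin.}, 7:31--37, 1991.

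\bibitem{HHKNR}
H.~Hatami, J.~Hladk\'y, D.~Kr\'al', S.~Norine, and A.~Razborov.
On the number of pentagons in triangle-free graphs.
\emph{J. Combin. Theory Ser. A}, 120:722--732, 2013.

\bibitem{LM}
B.~Lidick\'y and K.~Murphy.
Maximizing five-cycles in $K_r$-free graphs.
\emph{European J. Combin.}, 97:103367, 2021. arXiv:2007.03064.

\bibitem{MNNRW}
N.~Morrison, JD~Nir, S.~Norin, P.~Rz\k{a}\.zewski, and A.~Wesolek.
Every graph is eventually Tur\'an-good.
\emph{J. Combin. Theory Ser. B}, 162:231--243, 2023.

\bibitem{MRS}
N.~Morrison, A.~Roberts, and A.~Scott.
Maximising the number of cycles in graphs with forbidden subgraphs.
\emph{J. Combin. Theory Ser. B}, 147:201--237, 2021.

\bibitem{Razborov}
A.~Razborov.
Flag algebras.
\emph{J. Symbolic Logic}, 72:1239--1282, 2007.

\bibitem{Turan}
P.~Tur\'an.
On an extremal problem in graph theory (in Hungarian).
\emph{Mat. Fiz. Lapok}, 48:436--452, 1941.

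\bibitem{WKZ}
Y.~Wang, L.~Kang, and X.~Zhao.
Tur\'an-good monotonicity thresholds.
arXiv:2608.17134, 2026.

\bibitem{Yang}
J.~Yang.
Every graph is eventually Tur\'an-good and Tur\'an-stable.
arXiv:2609.29493, 2026.

\bibitem{ZKW}
X.~Zhao, L.~Kang, and Y.~Wang.
A vertex-linear threshold for eventually Tur\'an good and the cluster method.
arXiv:2609.25038, 2026.

\bibitem{Zykov}
A.~A. Zykov.
On some properties of linear complexes (in Russian).
\emph{Mat. Sbornik N.S.}, 24(66):163--188, 1949.

\end{thebibliography}

\end{document}
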